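\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ETL}{\mathcal{ETL}}
\newcommand{\ECQ}{\mathcal{ECQ}}
\newcommand{\GB}{G\B}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dmneg}{{-}}
\newcommand{\seq}{\vartriangleright}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\At}{At}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Normal forms and interpolation in super-Belnap logics without permuting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

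\maketitle

\begin{abstract}
We give short proofs of P\v{r}enosil's generalization of cut elimination to super-Belnap calculi and of the interpolation theorem which he derived from it. The first result follows from the invariance of the clauses of a sequent under the logical rules. The second turns out not to need the first: an interpolant is obtained from the conclusion by replacing certain occurrences of atoms by truth constants. Each proof consists of one lemma and one closure argument, and each covers infinitary rules at no extra cost. The interpolant also satisfies Lyndon's polarity condition. Finally, we show that for finitary logics without excluded middle the hypothesis of the interpolation theorem is necessary.
\end{abstract}

\section{Introduction}

Super-Belnap logics \cite{rivieccio12} are the extensions of the four-valued Dunn--Belnap logic~$\B$. Among them are the strong Kleene logic $\K$, the Logic of Paradox $\LP$, the Exactly True Logic $\ETL$, and classical logic $\CL$. Building on work of Pynko \cite{pynko10}, P\v{r}enosil \cite{prenosil17} showed that all of them have Gentzen calculi with the same invertible logical rules, the differences being confined to structural rules such as Identity and Cut.

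His main result is a normal form theorem \cite[Theorem~4.21]{prenosil17}. In a calculus with the so-called expansion property, whatever follows from a set of sequents has a proof which first takes the premises apart, then applies structural rules to atomic sequents, and finally assembles the conclusion. The main application is an interpolation theorem for calculi given by generalized cut rules \cite[Theorem~5.11]{prenosil17}. The present paper simplifies the proofs of both theorems.

In \cite{prenosil17} the normal form is reached by permuting elimination rules past introduction rules. Infinite proofs are treated segment by segment in $\omega$ stages, after which the limit has to be shown well-founded. We instead observe that the sequents all of whose clauses can be derived atomically from the clauses of the premises form a set closed under every rule. The normal proof can then be written down at once, and no reduction steps are needed.

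The saving is larger for interpolation. The original argument closes the calculus under balanced non-conflicting expansions of its rules, establishes the expansion property for the result by factoring substitutions, normalizes the given proof, and then traces and deletes ancestors of unwanted atoms. We use none of these steps. We replace unwanted positive occurrences of atoms by $\bot$ and unwanted negative ones by $\top$, and check that each rule of the original calculus survives this translation.

Several ingredients are borrowed. The set $\At(s)$ of clauses of a sequent and its basic properties appear in \cite[Section~4]{prenosil17}, where they serve to describe expansions of rules. Our recursive definition of it is the usual computation of a conjunctive normal form. The link between invertible rules, clauses, and resolution is developed by Avron \cite{avron93}, and the uniqueness of the decomposition into clauses is exploited by Piazza and Pulcini \cite{piazza+pulcini20}. The renaming which secures the subformula property, the separation of Identity from Cut, and the idea of interpolating by deleting atoms all come from \cite{prenosil17}. For the last of these, compare also the pruned tableaux of Wintein and Muskens \cite{wintein+muskens17}. Replacing literals by constants is familiar from work on forgetting \cite{lang+liberatore+marquis03}. What we add is the use of $\At$ as an invariant of whole proofs, and the observation that the deletion of atoms can be carried out in proofs which are not normal.

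The related later work known to us concerns particular logics. Paoli and P\v{r}enosil \cite{paoli+prenosil26} prove normalization and interpolation for a first-order calculus without Cut, and Blomet \cite{blomet25} studies three-valued variants of Milne's refinement \cite{milne16} of classical interpolation.

Section~\ref{sec:preliminaries} fixes terminology, and Section~\ref{sec:calculi} presents the calculi and the clauses of a sequent. The normal form theorem is proved in Section~\ref{sec:normal} (Theorem~\ref{thm:normal}, which uses only Lemma~\ref{lemma:clauses}) and the interpolation theorem in Section~\ref{sec:interpolation} (Theorem~\ref{thm:interpolation}, which uses only Lemma~\ref{lemma:monotone}). The remaining propositions supply examples, recover the classical consequences, and prove a converse. They play no part in the two main proofs. All logics below are propositional.

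\section{Preliminaries}
\label{sec:preliminaries}

Formulas are built from infinitely many atoms using $\wedge$, $\vee$, $\dmneg$, $\top$, and $\bot$. A \emph{sequent} $\Gamma \seq \Delta$ consists of two finite multisets of formulas. It is \emph{atomic} if these contain only atoms, and an atomic sequent is \emph{tautological} if some atom occurs on both of its sides. Sequents are added side by side:
\[
 (\Gamma \seq \Delta) + (\Gamma' \seq \Delta') = (\Gamma, \Gamma' \seq \Delta, \Delta').
\]
For sets of sequents we put $X + Y = \set{x + y}{x \in X,\ y \in Y}$, and we write $x + Y$ for $\{x\} + Y$. This operation is associative and commutative, and it distributes over unions, including the empty union.

An occurrence of an atom or constant in $\Gamma \seq \Delta$ is \emph{positive} if it lies under an even number of negations in $\Delta$ or under an odd number in $\Gamma$. Otherwise it is \emph{negative}.

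A \emph{rule} $P / c$ has a possibly infinite set $P$ of sequents as its premises and a sequent $c$ as its conclusion. Its \emph{instances} are its images under substitutions. An instance is \emph{atomic} if all of its sequents are, and a rule is \emph{structural} if it is itself atomic. A \emph{calculus} is a set of rules. A \emph{proof from $S$} is a well-founded tree of sequents in which each node is either a leaf belonging to $S$ or follows from the nodes immediately above it by an instance of a rule. We write $S \vdash_{\C} s$ if $s$ has a proof from $S$ in the calculus $\C$. By well-founded induction, every set which contains $S$ and is closed under all instances of the rules of $\C$ contains every such $s$.

Relations of the form $\vdash_{\C}$ are called \emph{Gentzen relations}. A rule $P / c$ is \emph{valid} in a Gentzen relation if $P \vdash c$. The relation is \emph{finitary} if it is given by rules with finitely many premises.

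\section{Gentzen calculi and the clauses of a sequent}
\label{sec:calculi}

The \emph{introduction rules} are the following.
\begin{gather*}
 \frac{\varphi, \psi, \Gamma \seq \Delta}{\varphi \wedge \psi, \Gamma \seq \Delta}
 \qquad
 \frac{\Gamma \seq \Delta, \varphi \qquad \Gamma \seq \Delta, \psi}{\Gamma \seq \Delta, \varphi \wedge \psi}
 \qquad
 \frac{\Gamma \seq \Delta, \varphi}{\dmneg \varphi, \Gamma \seq \Delta}
 \\[1ex]
 \frac{\varphi, \Gamma \seq \Delta \qquad \psi, \Gamma \seq \Delta}{\varphi \vee \psi, \Gamma \seq \Delta}
 \qquad
 \frac{\Gamma \seq \Delta, \varphi, \psi}{\Gamma \seq \Delta, \varphi \vee \psi}
 \qquad
 \frac{\varphi, \Gamma \seq \Delta}{\Gamma \seq \Delta, \dmneg \varphi}
 \\[1ex]
 \frac{\Gamma \seq \Delta}{\top, \Gamma \seq \Delta}
 \qquad
 \frac{}{\Gamma \seq \Delta, \top}
 \qquad
 \frac{}{\bot, \Gamma \seq \Delta}
 \qquad
 \frac{\Gamma \seq \Delta}{\Gamma \seq \Delta, \bot}
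\end{gather*}
An \emph{elimination rule} leads from the conclusion of an introduction rule to any one of its premises. Together these are the \emph{logical rules}. The calculus $\GC\B$ consists of the logical rules, Weakening (from $s$ infer $s + t$), and Contraction (from $s + t + t$ infer $s + t$), where $t$ contains a single formula. Its Gentzen relation is denoted $\GB$.

One convention deserves comment. The figure defining $\GC\B$ in \cite{prenosil17} displays the two axioms without contexts and omits the left introduction of $\top$ and the right introduction of $\bot$. The missing inferences follow by Weakening, so derivability is unaffected. They must however be counted as logical rules, as they tacitly are in \cite[Lemma~4.11]{prenosil17}. Otherwise no logical or atomic structural step could create a negative occurrence of $\top$, and no calculus would have the expansion property defined below.

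A \emph{super-Belnap calculus} is obtained by adding any set of structural rules to $\GC\B$. It is \emph{trivial} if it proves $\emptyset \seq \emptyset$, and hence every sequent, from no premises. The standard additions are
\[
 \frac{}{\varphi \seq \varphi}
 \qquad
 \frac{\Gamma \seq \Delta, \varphi \qquad \varphi, \Gamma' \seq \Delta'}{\Gamma, \Gamma' \seq \Delta, \Delta'}
 \qquad
 \frac{\emptyset \seq \varphi \qquad \varphi, \Gamma \seq \Delta}{\Gamma \seq \Delta}
 \qquad
 \frac{\emptyset \seq \varphi \qquad \varphi \seq \emptyset}{\emptyset \seq \emptyset}
\]
called Identity, Cut, Limited Cut, and Explosive Cut. A structural schema stands for the set of rules obtained by writing pairwise distinct atoms for $\varphi$ and for the members of the contexts.

The \emph{logic} of a calculus derives $\varphi$ from $\Phi$ when $\emptyset \seq \varphi$ is provable from $\set{\emptyset \seq \psi}{\psi \in \Phi}$. The logic of $\GC\B$ is $\B$. The four schemata above yield calculi $\GC\LP$, $\GC\K$, $\GC\ETL$, and $\GC\ECQ$ for $\LP$, $\K$, $\ETL$, and $\ECQ$, respectively, while Identity and Cut together yield a calculus $\GC\CL$ for $\CL$. See \cite{pynko10} and \cite[Section~3]{prenosil17} for these facts, which we use only to give the logics their names. Note that the logical rules make every finite set of sequents interderivable with a single sequent $\emptyset \seq \chi$ containing the same atoms: move all formulas to the right, form a disjunction within each sequent, and conjoin the results.

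\begin{definition}
The finite sets of atomic sequents $L(\varphi)$ and $R(\varphi)$ are defined by simultaneous recursion:
\begin{align*}
 L(p) &= \{ p \seq \emptyset \}, & R(p) &= \{ \emptyset \seq p \}, \\
 L(\varphi \wedge \psi) &= L(\varphi) + L(\psi), & R(\varphi \wedge \psi) &= R(\varphi) \cup R(\psi), \\
 L(\varphi \vee \psi) &= L(\varphi) \cup L(\psi), & R(\varphi \vee \psi) &= R(\varphi) + R(\psi), \\
 L(\dmneg \varphi) &= R(\varphi), & R(\dmneg \varphi) &= L(\varphi), \\
 L(\top) = R(\bot) &= \{ \emptyset \seq \emptyset \}, & R(\top) = L(\bot) &= \emptyset.
\end{align*}
The \emph{clauses} of a sequent are the members of
\[
 \At(\Gamma \seq \Delta) = \sum_{\gamma \in \Gamma} L(\gamma) + \sum_{\delta \in \Delta} R(\delta),
\]
where formulas are counted with multiplicity and the empty sum is $\{ \emptyset \seq \emptyset \}$. We put $\At[S] = \bigcup_{s \in S} \At(s)$.
\end{definition}

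Thus $\At(s + t) = \At(s) + \At(t)$, and $\At(a) = \{ a \}$ for atomic $a$.

\begin{lemma} \label{lemma:clauses} ~
\begin{itemize}
\item[(i)] $\At(c) = \At[P]$ for each instance $P / c$ of an introduction rule.
\item[(ii)] Each clause of $s$ is provable from $s$ by elimination rules alone, and $s$ is provable from $\At(s)$ by introduction rules alone.
\end{itemize}
\end{lemma}

\begin{proof}
With empty contexts, the ten cases of (i) are the ten defining equations for connectives and constants. A context $\Gamma \seq \Delta$ adds $\At(\Gamma \seq \Delta)$ to each term of the equation, and addition distributes over unions.

Claim (ii) is trivial for atomic $s$. Any other $s$ is the conclusion of an introduction rule whose premises each contain fewer occurrences of connectives and constants, so (ii) follows from (i) by induction.
\end{proof}

\section{Analytic--synthetic proofs}
\label{sec:normal}

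The notions in the next two definitions are those of \cite{prenosil17}. The expansion property is a version of a condition due to Terui \cite{terui07}.

\begin{definition}
A proof is \emph{structurally atomic} if it uses only atomic instances of structural rules, and \emph{analytic--synthetic} if no elimination occurs below an introduction on any branch. A proof of $s$ from $S$ has the \emph{subformula property} if it contains only subformulas of formulas in $S \cup \{ s \}$.
\end{definition}

\begin{definition}
A super-Belnap calculus has the \emph{expansion property} if for each instance $P / c$ of one of its structural rules there is a structurally atomic proof of $c$ from $P$.
\end{definition}

\begin{theorem}[Normal form] \label{thm:normal}
Let $\C$ be a super-Belnap calculus with the expansion property, and let $S \vdash_{\C} s$. Then $s$ has a structurally atomic analytic--synthetic proof from $S$. If $\C$ is non-trivial, or if some atom occurs in $S \cup \{ s \}$, this proof may be chosen to have the subformula property.
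\end{theorem}

\begin{proof}
Let $A$ be the set of sequents provable from $\At[S]$ by atomic instances of the structural rules of $\C$, and let
\[
 D = \set{t}{\At(t) \subseteq A}.
\]
Clearly $S \subseteq D$. By Lemma~\ref{lemma:clauses}(i), the conclusion of an introduction lies in $D$ exactly when all its premises do, so $D$ is closed under introductions and eliminations. The atomic members of $D$ are the members of $A$, so $D$ is closed under atomic instances of structural rules. By the expansion property it is therefore closed under all their instances. Hence $s \in D$, that is, $\At(s) \subseteq A$. Together with Lemma~\ref{lemma:clauses}(ii) this gives the required proof in three layers:
\[
 S \xrightarrow{\ \text{eliminations}\ } \At[S] \xrightarrow{\ \text{atomic structural steps}\ } \At(s) \xrightarrow{\ \text{introductions}\ } s.
\]

The first and last layers contain only subformulas of formulas in $S \cup \{ s \}$. If an atom $q$ occurs in $S \cup \{ s \}$, substitute $q$ for every atom which does not occur there. This affects only the middle layer, keeps its steps atomic, and secures the subformula property. If no atom occurs in $S \cup \{ s \}$, then $\At[S]$ and $\At(s)$ are subsets of $\{ \emptyset \seq \emptyset \}$. Either $\At(s) \subseteq \At[S]$, and the middle layer can be omitted, or $\At[S]$ is empty and $\emptyset \seq \emptyset$ lies in $A$, and $\C$ is trivial.
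\end{proof}

Non-triviality is assumed in \cite[Proposition~4.20]{prenosil17} but not repeated in the theorem deduced from it. The one case excluded above is a real exception. Extend $\GC\K$ by the axioms $\emptyset \seq p$ and $p \seq \emptyset$. Every atomic sequent is then provable from no premises by atomic steps, so the expansion property holds by Lemma~\ref{lemma:clauses}(ii). But every proof of $\emptyset \seq \emptyset$ from no premises starts with an axiom containing a formula, and so lacks the subformula property.

For completeness, we check that the theorem applies to the familiar calculi and to some calculus for every super-Belnap logic.

\begin{proposition} \label{prop:expansion}
The calculi $\GC\B$, $\GC\LP$, $\GC\K$, and $\GC\CL$ have the expansion property. Each (finitary) Gentzen relation extending $\GB$ is given by a super-Belnap calculus with the expansion property (whose rules have finitely many premises).
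\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:clauses}(ii) it suffices, for each instance $P / c$ of a structural rule, to derive the clauses of $c$ from $\At[P]$ by atomic steps.

A clause of $s + t$ has the form $a + b$ with $a \in \At(s)$ and $b \in \At(t)$. It follows from $a$ by Weakening and from $a + b + b$ by Contraction, which settles these two rules.

For Identity, we show by induction on $\varphi$ that $L(\varphi) + R(\varphi)$ contains only tautological sequents. These follow by atomic Identity and Weakening. The claim is clear for atoms. The set is empty for constants and is unchanged by negation. For $\varphi \wedge \psi$ and $\varphi \vee \psi$, each of its members has a summand in $L(\varphi) + R(\varphi)$ or in $L(\psi) + R(\psi)$.

For Cut on $\varphi$, let $A$ be the closure of the clauses of the premises under atomic Weakening, Contraction, and Cut. By Weakening, each clause $a$ of the conclusion satisfies
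\[
 a + L(\varphi) \subseteq A \quad \text{and} \quad a + R(\varphi) \subseteq A.
\]
We show by induction on $\varphi$ that every atomic $a$ satisfying these inclusions lies in $A$. For an atom, use Cut and Contraction. For a constant, one of the two sets is $\{ a \}$. Negation swaps the inclusions. For $\varphi \wedge \psi$, take any $b \in L(\psi)$. Then $a + b + L(\varphi) \subseteq A$ by assumption and $a + b + R(\varphi) \subseteq A$ by Weakening, so $a + b \in A$. Thus $a + L(\psi) \subseteq A$, and since $a + R(\psi) \subseteq A$, we get $a \in A$. Disjunction is dual.

For the last claim, add to $\GC\B$ all structural rules valid in the relation (with finitely many premises). By Lemma~\ref{lemma:clauses}(ii), a rule $P / c$ is interderivable over $\GC\B$ with the set of structural rules $\At[P] / a$ for $a \in \At(c)$. This shows both that the calculus gives the relation and, since instances of valid rules are valid, that it has the expansion property.
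\end{proof}

\begin{proposition} \label{prop:separation}
If $S \vdash_{\GC\CL} s$, then each clause of $s$ is either tautological or provable from $\At[S]$ by atomic Weakening, Contraction, and Cut.
\end{proposition}

\begin{proof}
Let $T$ and $A$ be the sets of atomic sequents of the two kinds. By Proposition~\ref{prop:expansion} and the proof of Theorem~\ref{thm:normal}, it suffices to show that $T \cup A$ is closed under the atomic structural steps of $\GC\CL$. Only Cut needs comment. Suppose that $a + (\emptyset \seq p)$ and $(p \seq \emptyset) + b$ lie in $T \cup A$ and that $a + b \notin T$. If both premises are in $A$, so is $a + b$. Otherwise, by symmetry, let the first be in $T$. Then $p$ occurs on the left of $a$, so $a + b$ follows from the second premise by Weakening. That premise is therefore not in $T$. It is thus in $A$, and so is $a + b$.
\end{proof}

For $S = \emptyset$ every clause of $s$ must be tautological, and we obtain classical cut elimination. For $s = (\emptyset \seq \emptyset)$ we obtain the dual result of \cite{prenosil17} that refutations need neither Identity nor introduction rules.

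\section{Interpolation}
\label{sec:interpolation}

A Gentzen relation $G$ has \emph{$(G_1, G_2)$-interpolation} if whenever $t \vdash_{G} s$, there is a sequent $u$ with $t \vdash_{G_1} u$ and $u \vdash_{G_2} s$ whose atoms all occur in both $t$ and $s$. When $G_1 = G_2 = G$ we simply speak of \emph{interpolation}. For logics, read formulas in place of sequents.

\begin{definition}
A \emph{generalized cut rule} is a structural rule such that each atom of the conclusion occurs, throughout the rule, either only on left-hand sides or only on right-hand sides.
\end{definition}

In the terminology of \cite{prenosil17}, every atom of such a rule is a side formula or a cut formula. Cut, Limited Cut, and Explosive Cut are examples, while Identity is not.

\begin{definition}
Fix a set of sequents $S$. For each atom $p$ let
\[
 p\dn = \begin{cases} p & \text{if $p$ occurs positively in $S$,} \\ \bot & \text{otherwise,} \end{cases}
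 \qquad
 p\up = \begin{cases} p & \text{if $p$ occurs negatively in $S$,} \\ \top & \text{otherwise.} \end{cases}
\]
Extend both maps to formulas so that they commute with $\wedge$, $\vee$, $\top$, $\bot$ and satisfy $(\dmneg \varphi)\dn = \dmneg (\varphi\up)$ and $(\dmneg \varphi)\up = \dmneg (\varphi\dn)$. Put $(\Gamma \seq \Delta)^{*} = (\Gamma\up \seq \Delta\dn)$.
\end{definition}

In other words, $s^{*}$ keeps an occurrence of an atom in $s$ if that atom occurs in $S$ with the same polarity, and replaces it by a constant otherwise. In particular $t^{*} = t$ for $t \in S$.

\begin{lemma} \label{lemma:monotone}
In $\GC\B$ one can derive $\Gamma \seq \Delta, \varphi$ from $\Gamma \seq \Delta, \varphi\dn$, and $\varphi, \Gamma \seq \Delta$ from $\varphi\up, \Gamma \seq \Delta$.
\end{lemma}

\begin{proof}
We use simultaneous induction on $\varphi$. Constants are unchanged. If an atom has been changed, eliminate the constant which replaced it and restore the atom by Weakening. For a compound formula, eliminate the main connective, apply the induction hypothesis to the components, and introduce the connective again.
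\end{proof}

\begin{theorem}[Interpolation] \label{thm:interpolation}
Let $\C$ extend $\GC\B$ by a set of generalized cut rules, and let $S \vdash_{\C} s$. Then
\[
 S \vdash_{\C} s^{*} \quad \text{and} \quad s^{*} \vdash_{\GC\B} s,
\]
and each atom which occurs positively (negatively) in $s^{*}$ does so in both $S$ and $s$. In particular, the Gentzen relation $G$ of $\C$ has $(G, \GB)$-interpolation.
\end{theorem}

\begin{proof}
The claim about atoms holds by construction, and $s^{*} \vdash_{\GC\B} s$ by Lemma~\ref{lemma:monotone}. The set $E = \set{t}{S \vdash_{\C} t^{*}}$ contains $S$, so it remains to show that it is closed under the rules of $\C$.

The map $t \mapsto t^{*}$ turns each instance of a logical rule, of Weakening, or of Contraction into an instance of the same rule. Now consider a generalized cut rule $P / c$ of $\C$ and a substitution $\sigma$ with $\sigma[P] \subseteq E$. No atom occurs on both sides of $c$, so we may define a substitution $\tau$ by
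\[
 \tau(p) = \begin{cases}
 \sigma(p)\up & \text{if $p$ occurs on the left of $c$,} \\
 \sigma(p)\dn & \text{if $p$ occurs on the right of $c$,} \\
 \sigma(p) & \text{if $p$ does not occur in $c$.}
 \end{cases}
\]
Then $\tau(c) = \sigma(c)^{*}$. Let $e \in P$. An atom of $c$ can occur in $e$ only on the side on which it occurs in $c$, so $\sigma(e)^{*}$ and $\tau(e)$ agree at the places of such atoms. At every other place, $\sigma(e)^{*}$ has $\sigma(p)\up$ on the left or $\sigma(p)\dn$ on the right where $\tau(e)$ has $\sigma(p)$. By Lemma~\ref{lemma:monotone}, $\tau(e)$ is derivable from $\sigma(e)^{*}$, hence from $S$. The instance $\tau[P] / \tau(c)$ of the rule now yields $S \vdash_{\C} \sigma(c)^{*}$, that is, $\sigma(c) \in E$.
\end{proof}

This is stronger than \cite[Theorem~5.11]{prenosil17} in two respects. The interpolant satisfies the polarity condition of Lyndon \cite{lyndon59}. It also depends only on $s$ and on which atoms occur with which polarity in $S$, and not on the proof or the calculus. Taking $S = \{ \emptyset \seq \varphi \}$ and $s = (\emptyset \seq \psi)$ gives the version for logics.

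\begin{corollary}
Let $\mathcal{L}$ be the logic of an extension of $\GC\B$ by generalized cut rules, such as $\B$, $\K$, $\ETL$, or $\ECQ$. If $\varphi \vdash_{\mathcal{L}} \psi$, then $\varphi \vdash_{\mathcal{L}} \psi\dn$ and $\psi\dn \vdash_{\B} \psi$. Hence $\mathcal{L}$ has $(\mathcal{L}, \B)$-interpolation.
\end{corollary}

Milne's theorem follows by combining this with the previous section.

\begin{proposition}[\cite{milne16}]
Classical logic has $(\K, \LP)$-interpolation.
\end{proposition}

\begin{proof}
Let $\varphi \vdash_{\CL} \psi$ and $S = \{ \emptyset \seq \varphi \}$. Let $I$ consist of the sequents $a^{*}$, where $a$ is a non-tautological clause of $\emptyset \seq \psi$. Each such $a$ is provable from $S$ in $\GC\K$ by Proposition~\ref{prop:separation}, and so is $a^{*}$ by Theorem~\ref{thm:interpolation}. In $\GC\LP$ every clause of $\emptyset \seq \psi$ is provable from $I$: the tautological ones by Identity and Weakening, the others by Lemma~\ref{lemma:monotone}. Hence so is $\emptyset \seq \psi$. The atoms of $I$ occur in both $\varphi$ and $\psi$, so rewriting the finite set $I$ as a single sequent $\emptyset \seq \chi$ gives an interpolant $\chi$.
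\end{proof}

We close by showing that, for finitary relations without Identity, the hypothesis of Theorem~\ref{thm:interpolation} cannot be relaxed. We have not seen this converse in the literature.

\begin{proposition}
Let $G$ be a finitary Gentzen relation extending $\GB$ in which Identity is not valid. Then $G$ has interpolation if and only if it is given by an extension of $\GC\B$ by generalized cut rules.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:interpolation}. For the other, by Proposition~\ref{prop:expansion} it suffices to show that each valid structural rule $P / c$ with $P$ finite is an instance of a valid generalized cut rule.

Choose a new atom $q$, and new atoms $p_{\ell}$ and $p_{r}$ for each atom $p$ of the rule. Let $P'$ consist of all sequents obtained from members of $P$ by changing any number of left occurrences of atoms $p$ to $p_{\ell}$ and any number of right occurrences to $p_{r}$. Let $c'$ be obtained from $c$ by making all such changes. Then $P' / c'$ is a generalized cut rule with $P / c$ as an instance. We show that it is valid.

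For $\sigma(p) = (p \wedge p_{r}) \vee (p_{\ell} \wedge q)$ we have
\begin{align*}
 L(\sigma(p)) &= \{ (p, p_{r} \seq \emptyset),\ (p_{\ell}, q \seq \emptyset) \}, \\
 R(\sigma(p)) &= \{ (\emptyset \seq p),\ (\emptyset \seq p_{r}) \} + \{ (\emptyset \seq p_{\ell}),\ (\emptyset \seq q) \}.
\end{align*}
Every clause of a member of $\sigma[P]$ therefore follows from a member of $P'$ by Weakening, and so $P' \vdash_{G} \sigma(c)$. One clause of $\sigma(c)$ consists of $c'$ and copies of $q$. Hence $P' \vdash_{G} c' + (q \seq q)$. Since $P'$ is finite and does not contain $q$, interpolation gives a sequent $u$, all of whose atoms occur in $c'$, with
\[
 P' \vdash_{G} u \quad \text{and} \quad u \vdash_{G} c' + (q \seq q).
\]
Suppose that every clause of $u$ has some $p_{r}$ on the left or some $p_{\ell}$ on the right. Substituting $\top$ for each $p_{\ell}$ and $\bot$ for each $p_{r}$ turns all these clauses into axioms, and turns $c' + (q \seq q)$ into a sequent from which $q \seq q$ follows by eliminating constants. Then Identity is valid, contrary to assumption. So some clause of $u$ has only atoms $p_{\ell}$ on the left and only atoms $p_{r}$ on the right. These occur on the same sides of $c'$, so $c'$ follows from this clause by Contraction and Weakening. Thus $P' \vdash_{G} c'$.
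\end{proof}

\end{document}
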